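\documentclass[11pt]{amsart}
\usepackage{amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the billiard characterization of alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lange's theorem that alcoves are exactly the convex polytopes with continuous billiard dynamics. A countability argument extracts the folding map directly from the billiard flow. Neither dihedral angles nor the Poincar\'e--Coxeter tiling theorem are used. We also give short proofs of Lange's two companion theorems, on tables with $\mathcal{C}^{2,1}$ boundary and on isosceles tetrahedra.
\end{abstract}

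\maketitle

\section{Introduction}

A billiard ball in a convex polytope moves along straight lines and is reflected at the facets, see e.g.\ \cite{Ta05}. The reflection law does not say what happens at a face of higher codimension, and nearby orbits that pass such a face on different sides usually separate. One can ask when there is a rule that continues every orbit and makes the position of the ball depend continuously on the initial data. Such a rule is called a continuous billiard evolution, see Section~\ref{sub:billiards}.

Reflection groups provide examples. Folding space onto a fundamental domain of such a group turns straight lines into billiard orbits. The main result of Lange's paper \cite{La} says that every polyhedral example arises in this way.

\begin{maintheorem}[Lange]\label{thm:A}
For a polyhedral convex body $K\subset\R^n$ the following are equivalent.
\begin{enumerate}
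\item $K$ admits a continuous billiard evolution.
\item $K$ is an alcove, that is, a fundamental domain of a discrete affine reflection group.
\end{enumerate}
Hence the irreducible tables of this kind correspond to the connected affine Coxeter--Dynkin diagrams.
\end{maintheorem}

Lange derives (2) from (1) in three stages. A computation at a planar corner shows that its angle has the form $\pi/m$. Slicing extends this to dihedral angles in all dimensions. Finally he invokes the Poincar\'e--Coxeter theorem that a polytope with such angles is a fundamental domain \cite[Theorem~6.4.3 and Proposition~6.3.9]{Da08}. That theorem carries the passage from local to global, and it rests on an induction on the dimension and a covering space argument.

We replace all three stages by one observation. Let $\Gamma$ be the group generated by the reflections in the facets. Aim the ball from $p$ at a point $x\in\R^n$, possibly outside the table, and stop it after it has travelled the distance $|x-p|$. As $p$ runs along a generic segment, the stopping point lies in the countable set $\Gamma x$ with countably many exceptions. If it depends continuously on $p$, it is therefore a point $f(x)$ independent of $p$. Moving $p$ to a facet shows that $f$ is invariant under the reflection in that facet. So $f$ selects one point of $K$ from each orbit, and $K$ is a fundamental domain. Our proof of the equivalence quotes no result on reflection groups, orbifolds or numbers of collisions.

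The unfolding of trajectories that we use is classical \cite{Ta05}. That the picture in a kaleidoscope should not change when the observer moves is a familiar principle in expository accounts \cite{Et}; here we deduce it from continuity. Invariance under the facet reflections is also the key step in Smirnov's work on polynomial integrals of billiards \cite{Sm26}, where it comes from polynomial continuation. For the implication from (2) to (1) we fold straight lines, as Lange does.

The two other lettered theorems of \cite{La} also have short proofs. The first extends work of Halpern \cite{Ha77} and Gruber \cite{Gr90}.

\begin{maintheorem}[Lange]\label{thm:B}
Suppose that the convex body $K\subset\R^n$ has $\mathcal{C}^{2,1}$ boundary with positive definite second fundamental form. Then there is a continuous billiard evolution on $K$. If the initial vectors of billiard trajectories tend to a vector tangent to $\partial K$, then the trajectories tend locally uniformly to the geodesic of $\partial K$ with that initial vector.
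\end{maintheorem}

The proof in \cite{La} uses comparison theorems of Alexandrov geometry. We apply Gr\"onwall's inequality twice instead. The first application is the velocity lemma of kinetic theory, see Guo \cite[Section~2]{Gu10}. For smooth boundaries, similar estimates are known from the theory of gliding rays \cite[Section~24.3]{Ho85}.

A tetrahedron is \emph{isosceles} if each edge is as long as the opposite one.

\begin{maintheorem}[Lange]\label{thm:C}
Let $K\subset\R^n$, $n\geq3$, be a polyhedral convex body, and give $\partial K$ its intrinsic metric. The following are equivalent.
\begin{enumerate}
\item $\partial K$ admits a continuous quasigeodesic flow.
\item $\partial K$ is a Riemannian orbifold.
\item $n=3$ and $K$ is an isosceles tetrahedron.
\end{enumerate}
\end{maintheorem}

The assumption $n\geq3$ is implicit in \cite{La}, since the boundary of any polygon is a circle. We keep Lange's test with parallel lines and his Gauss--Bonnet count for $n=3$. We observe that the same count excludes $n\geq4$, which avoids a splitting theorem and the classification of finite subgroups of $\mathrm{O}(3)$.

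\subsection{Structure of the paper}
Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}, which needs only Sections~\ref{sub:billiards} and~\ref{sub:groups}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:B} and~\ref{sec:C}. The three proofs are independent.

\section{Preliminaries}

\subsection{Billiard flows}\label{sub:billiards}
We use the definitions of \cite{La}. Let $K\subset\R^n$ be a convex body with interior $K^\circ$. The tangent cone $T_pK$ is the closed cone generated by $K-p$. The set $TK=\{(p,v)\mid p\in K,\ v\in T_pK\}$ has the subspace topology of $\R^{2n}$, and $\pi:TK\to K$ is the projection. For a path $c$ we write $c^\pm(t)=\lim_{h\downarrow0}(c(t\pm h)-c(t))/h$.

Let $K$ be polyhedral. A \emph{billiard trajectory} is a path $c$ in $K$ of constant speed which is locally affine outside a discrete set of times, and at these times satisfies the polarity condition
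\begin{equation}\label{eq:polar}
\langle c^+(t)+c^-(t),\,y-c(t)\rangle\geq0\qquad\text{for all }y\in K.
\end{equation}
A \emph{bounce} is a time near which $c$ is not affine. The bounces form a closed discrete set, so a compact interval contains finitely many. By \eqref{eq:polar} there are no bounces in $K^\circ$, and at a bounce in the relative interior of a facet the velocity changes by a normal vector. Since the speed is preserved, this is the usual reflection law.

A \emph{billiard flow} is a family of maps $\Phi_t:TK\to TK$, $t\in\R$, with $\Phi_0=\id$ and $\Phi_{t+u}=\Phi_u\circ\Phi_t$, such that each path $c(t)=\pi\Phi_t(p,v)$ is a billiard trajectory with $(c(t),c^+(t))=\Phi_t(p,v)$. It is a \emph{continuous billiard evolution} if $\pi\Phi_t(p,v)$ is continuous in $(t,p,v)$.

\subsection{Reflection groups and alcoves}\label{sub:groups}
An \emph{affine reflection group} is a discrete cocompact group of isometries of $\R^n$ generated by reflections. The fixed hyperplanes of its reflections are its \emph{mirrors}. An \emph{alcove} is the closure of a component of the complement of the mirrors.

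For any polyhedral convex body $K$ we denote by $\Gamma$ the group generated by the reflections in its facets. It need not be discrete, but it is countable. The next lemma is classical, cf.\ \cite[Chapter~4]{Hu90}. It is needed only to construct the flow on an alcove, and we include the standard proof.

\begin{lem}\label{lem:fold}
If $K$ is an alcove, then each orbit $\Gamma x$ meets $K$ in exactly one point $f(x)$, and the map $f:\R^n\to K$ is $1$-Lipschitz.
\end{lem}

\begin{proof}
The facets of $K$ lie in mirrors. So $\Gamma$ is discrete, and each $gK$, $g\in\Gamma$, lies on one side of each mirror. A point of $\Gamma x$ closest to a fixed point of $K^\circ$ lies in $K$, since otherwise a facet reflection would bring it closer. Uniqueness and the Lipschitz bound both follow from
\[
|x-y|\leq|gx-y|\qquad\text{for }x,y\in K,\ g\in\Gamma.
\]
To prove this, write $g=s_1\cdots s_k$ as a shortest product of facet reflections. We may assume $k\geq1$. Put $g_j=s_1\cdots s_j$. The mirror $H$ of $s_1$ separates $K$ from $g_1K$. If it separated $g_{j-1}K$ from $g_jK$ for some $j\geq2$, it would contain their common facet. Then $s_1=g_{j-1}s_jg_{j-1}^{-1}$, so $g_j=s_2\cdots s_{j-1}$, contrary to minimality. Hence $H$ separates $K$ from $gK$, which gives $|s_1gx-y|\leq|gx-y|$. Induction on $k$ finishes the proof.
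\end{proof}

\subsection{Quasigeodesic flows}\label{sub:quasi}
This subsection is not used for Theorem~\ref{thm:A}. Let $X$ be a convex body, or its boundary with the intrinsic metric. A path $c$ in $X$ of constant speed $\lambda$ is a \emph{quasigeodesic} if
\begin{equation}\label{eq:concave}
t\mapsto d(c(t),y)^2-\lambda^2t^2\quad\text{is concave for every }y\in X.
\end{equation}
This is one of the standard equivalent definitions in nonnegative curvature \cite{PP94,Pe07}. On a general convex body the billiard trajectories are by definition the quasigeodesics.

Quasigeodesic flows on the union $TX$ of the tangent cones are defined like billiard flows. Following \cite{La}, such a flow is \emph{continuous} if its trajectories $\gamma_i,\gamma:[0,\infty)\to X$ have this property: if the $\gamma_i$ have bounded speeds, $\gamma_i(0)\to\gamma(0)$, and every subsequential limit of the $\gamma_i$ has the initial vector of $\gamma$, then $\gamma_i\to\gamma$ locally uniformly.

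\begin{lem}\label{lem:measure}
A path $c$ of constant speed in a convex body $K$ is a quasigeodesic if and only if $c''=-\nu\mu$ as distributions, where $\mu\geq0$ is a locally finite measure and $\nu(t)$ is an outer unit normal of $K$ at $c(t)$ for $\mu$-almost every $t$.
\end{lem}

\begin{proof}
Under either condition $c''$ is a measure. For a quasigeodesic this follows by subtracting the functions \eqref{eq:concave} for different $y$. Write $c''=-\nu\mu$ with $\mu\geq0$ and $|\nu|=1$. The function in \eqref{eq:concave} then has second derivative $2\langle y-c,\nu\rangle\mu$. Now let $y$ run through a countable dense subset of $K$.
\end{proof}

Applied to small balls, the lemma shows that quasigeodesics are straight in every open part of $X$ that is locally isometric to Euclidean space.

\section{Polyhedral tables}\label{sec:A}

We begin with the construction of the flow.

\begin{prp}\label{prp:if}
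Every alcove $K$ admits a continuous billiard evolution.
\end{prp}

\begin{proof}
For a line $\ell(t)=p+tv$ put $c=f\circ\ell$, with $f$ from Lemma~\ref{lem:fold}. The convex sets $gK$ form a locally finite cover of $\R^n$, and $f=g^{-1}$ on $gK$. So $c$ is piecewise affine with speed $|v|$. To check \eqref{eq:polar} at time $t$, move $\ell$ by an element of $\Gamma$ so that $\ell(t)=c(t)=:q$. Since $f$ is $1$-Lipschitz and fixes each $y\in K$, for small $h>0$ we have
\[
|q+hc^\pm(t)-y|^2\leq|q\pm hv-y|^2 .
\]
Adding these two inequalities gives \eqref{eq:polar}.

For $(p,v)\in TK$ set $\Phi_t(p,v)=(c(t),c^+(t))$. Then $\Phi_0=\id$, because $\ell(t)\in K$ for small $t\geq0$. The line with initial data $\Phi_t(p,v)$ is $u\mapsto g\ell(t+u)$ for some $g\in\Gamma$, so $f\circ g=f$ gives $\Phi_u\circ\Phi_t=\Phi_{t+u}$. Finally, $\pi\Phi_t(p,v)=f(p+tv)$ is continuous.
\end{proof}

For the converse we recover $f$ from the flow.

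\begin{prp}\label{prp:onlyif}
A polyhedral convex body $K$ with a continuous billiard evolution $\Phi$ is an alcove of $\Gamma$.
\end{prp}

\begin{proof}
For $p\in K^\circ$ and $x\in\R^n$ put
\[
F(p,x)=\pi\Phi_1(p,x-p)\in K.
\]

\emph{Step 1: $F(p,x)$ is independent of $p$ and lies in $\Gamma x$.}
Fix $x$. Consider the affine hulls of the sets $\{x\}\cup g\sigma$, where $g\in\Gamma$ and $\sigma$ is a face of $K$ of codimension at least two. These are countably many proper affine subspaces. Let $B$ be their union.

Let $p\in K^\circ\setminus B$, and compare $c(t)=\pi\Phi_t(p,x-p)$ with $\ell(t)=p+t(x-p)$. For $t<1$ the point $\ell(t)$ lies in no $g\sigma$, since otherwise $p\in B$. Up to the first bounce, $c=\ell$. If $c=g\ell$ with $g\in\Gamma$ just before a bounce $t<1$, then $c(t)=g\ell(t)$ must lie in the relative interior of a facet. So $c=sg\ell$ until the next bounce, where $s$ is the reflection in this facet. After finitely many bounces we obtain $F(p,x)=c(1)\in\Gamma x$.

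As $B$ has measure zero, we can fix $p_0\in K^\circ\setminus B$. Let $p\in K^\circ$ be arbitrary. The segment $[p_0,p]$ meets each of our subspaces at most once, because none of them contains $p_0$. Thus $F(\cdot,x)$ maps all but countably many points of the segment into the countable set $\Gamma x$. The image of the segment is therefore countable. By continuity it is connected, so it is a single point. Hence $F(p,x)=F(p_0,x)\in\Gamma x$. We call this point $f(x)$.

\emph{Step 2: $f$ is $\Gamma$-invariant.}
Let $s$ be the reflection in a facet and $q$ a relative interior point of that facet. To prove $f(sx)=f(x)$ we may assume that $x$ lies strictly on the same side of the facet as $K^\circ$. For small $\varepsilon>0$ the point $p_\varepsilon=q+\varepsilon(q-sx)$ lies in $K^\circ$. The trajectory from $p_\varepsilon$ with velocity $sx-p_\varepsilon=(1+\varepsilon)(sx-q)$ reaches $q$ at time $\varepsilon/(1+\varepsilon)$ and leaves with velocity $(1+\varepsilon)(x-q)$. So
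\[
f(sx)=F(p_\varepsilon,sx)=\pi\Phi_{1/(1+\varepsilon)}\bigl(q,(1+\varepsilon)(x-q)\bigr).
\]
Letting $\varepsilon\to0$ and using continuity twice, we get
\[
f(sx)=\pi\Phi_1(q,x-q)=\lim_{p\to q}F(p,x)=f(x).
\]

\emph{Step 3: conclusion.}
For $x\in K$ we have $f(x)=x$, because $[p,x)\subset K^\circ$. So if $x$ and $gx$ both lie in $K$, then $gx=f(gx)=f(x)=x$. Together with Step~1 this shows that $K$ meets every $\Gamma$-orbit exactly once. If $gK^\circ$ meets $K^\circ$, then $g$ fixes a nonempty open set pointwise, so $g=\id$. Hence $\Gamma$ is discrete and cocompact, and no mirror meets $K^\circ$. Since $\partial K$ is covered by mirrors, $K$ is an alcove.
\end{proof}

Propositions~\ref{prp:if} and~\ref{prp:onlyif} prove the equivalence in Theorem~\ref{thm:A}. The last sentence of the theorem follows, as in \cite{La}, from Coxeter's classification \cite{Co34}: up to similarity, the alcoves that are not orthogonal products correspond bijectively to the connected affine Coxeter--Dynkin diagrams.

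\section{Tables with $\mathcal{C}^{2,1}$ boundary}\label{sec:B}

Let $K$ be as in Theorem~\ref{thm:B} and $M=\partial K$. Choose a $\mathcal{C}^{2,1}$ function $\rho$ near $K$ which vanishes on $M$ and has positive definite Hessian $Q$. For instance, put the origin in $K^\circ$, take the square of the gauge of $K$ minus $1$, and mollify it near the origin. By convexity $\rho<0$ on $K^\circ$ and $\nabla\rho\neq0$ on $M$. So $Z=\nabla\rho/(|\nabla\rho|^2-\rho)$ is a Lipschitz vector field on $K$. Along $M$ it is an outer normal with $\langle Z,\nabla\rho\rangle=1$. The geodesics of $M$ are the solutions in $M$ of
\begin{equation}\label{eq:geo}
\gamma''=-Q_\gamma(\gamma',\gamma')\,Z(\gamma).
\end{equation}
The right side is locally Lipschitz in $(\gamma,\gamma')$, so geodesics are determined by their initial vectors and depend continuously on them.

By an \emph{ordinary orbit} we mean a nonconstant path made of chords through $K^\circ$ joined by the usual reflection law. Its bounces are transversal by convexity.

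\begin{lem}\label{lem:glide}
Ordinary orbits extend to all times, with finitely many bounces in each compact interval. If their initial vectors tend to a vector tangent to $M$, they converge locally uniformly to the corresponding geodesic.
\end{lem}

\begin{proof}
All constants depend only on $\rho$ and on an upper bound for the speed. For an ordinary orbit $c$ put
\[
h=-\rho\circ c,\qquad a=Q_c(c',c'),\qquad E=(h')^2+2ah,\qquad w=c'+h'Z(c).
\]
At a bounce $h$ vanishes, $h'$ changes sign, and $w$ is the tangential part of $c'$. So $E$ and $w$ are continuous. Between bounces $h''=-a$. Moreover $|a'|\leq Ca$ almost everywhere, since $Q$ is Lipschitz and positive definite. Thus $|E'|=2|a'|h\leq CE$, and
\[
0<e^{-C|t|}E(0)\leq E(t)\leq e^{C|t|}E(0).
\]
At the start of a chord $h'=\sqrt E$, and $h'$ vanishes somewhere on the chord. So the chord lasts at least $\sqrt E/\sup a$, and bounces cannot accumulate.

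If the initial vectors tend to a vector tangent to $M$, then $E(0)\to0$, so $h'\to0$ locally uniformly. Almost everywhere we have
\[
c'=w+O(|h'|),\qquad w'=-aZ(c)+h'(Z\circ c)'=-Q_c(w,w)Z(c)+O(|h'|).
\]
Thus $(c,w)$ solves the first order form of \eqref{eq:geo} up to an error that tends to zero locally uniformly. Its initial values tend to those of the geodesic. Gr\"onwall's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:measure}, a path $c$ in $K$ of constant speed is a billiard trajectory exactly when $c''=-Z(c)\mu$ for a locally finite measure $\mu\geq0$ supported in $c^{-1}(M)$. Ordinary orbits and geodesics of $M$ have this form.

Conversely, let $c$ be a nonconstant billiard trajectory. If it meets $K^\circ$, then in both time directions it runs straight until it hits $M$ transversally. There its velocity jumps by a normal vector, so it is reflected back into $K^\circ$. By Lemma~\ref{lem:glide} it is an ordinary orbit for all times. If instead $c$ stays in $M$, then $0=(\rho\circ c)''=Q_c(c',c')\,dt-\mu$, so $c$ solves \eqref{eq:geo}.

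Hence each element of $TK$ is the initial vector of exactly one billiard trajectory $\R\to K$, and these trajectories form a billiard flow. It remains to see that they depend continuously on the initial vector, locally uniformly in time. At a zero vector this is clear. At the initial vector of an ordinary orbit it holds because finitely many transversal bounces persist and move continuously. At a vector tangent to $M$ it follows from Lemma~\ref{lem:glide} and the continuous dependence of geodesics.
\end{proof}

\section{Boundaries of polytopes}\label{sec:C}

Let $K\subset\R^n$, $n\geq3$, be a polyhedral convex body and $X=\partial K$. Near a relative interior point of a face $\sigma$ of codimension three in $K$, the space $X$ is isometric to $\R^{n-3}\times C_\theta$. Here $C_\theta$ is the surface of a pointed convex polyhedral cone in $\R^3$. It is a flat cone of total angle $\theta=\theta(\sigma)<2\pi$. Recall that a Riemannian orbifold is locally isometric to quotients of Riemannian manifolds by finite groups of isometries.

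\begin{lem}\label{lem:angle}
If $X$ is a Riemannian orbifold or admits a continuous quasigeodesic flow, then $\theta(\sigma)\leq\pi$ for every $\sigma$.
\end{lem}

\begin{proof}
It suffices to show that $2\pi/\theta$ is an integer. The volume density of $\R^{n-3}\times C_\theta$ at the apex is $\theta/2\pi$. In an orbifold the density is the reciprocal of the order of the local group. This settles the first case.

In the second case take a short radial segment in $C_\theta$ heading for the apex, and displace it slightly to a parallel line on its left or right. The displaced lines miss the apex, so the flow follows them past it. As the displacement tends to zero, they converge to paths which follow the radial segment to the apex. These paths leave it at polar angles $\pi$ and $-\pi$ respectively, measured from the incoming ray. By continuity both agree with the trajectory of the flow that starts along the segment. Hence $\pi\equiv-\pi$ modulo $\theta$.
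\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Assume (1) or (2), and suppose that $n\geq4$. The tangent cone of $K$ along a face of codimension four is $\R^{n-4}$ times the cone over a convex polytope $P\subset S^3$. This polytope has at least four vertices, and the total angles of $\partial P$ at them are among the $\theta(\sigma)$. Elsewhere $\partial P$ has curvature $1$. The Gauss--Bonnet formula and Lemma~\ref{lem:angle} give the contradiction
\[
4\pi=\operatorname{area}(\partial P)+\sum(2\pi-\theta)>4\pi .
\]
So $n=3$, and the formula for $X$ reads $4\pi=\sum(2\pi-\theta)$. Thus $K$ has exactly four vertices, each of angle $\pi$. Cut $X$ along the three edges at one vertex and unfold it into the plane of the opposite face $T$. Since the angles equal $\pi$, the result is a triangle whose sides have the vertices of $T$ as midpoints. Hence opposite edges of $K$ are equal, which is (3).

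Conversely, assume (3). The faces are congruent, and the three angles at each vertex are those of a single face, so their sum is $\pi$. The same unfolding exhibits $X$ as a triangle with each side folded at its midpoint. This is the familiar description $X=\R^2/G$, where $G$ is the discrete group generated by the half-turns about the vertices of $T$, cf.\ \cite{AP18}. So (2) holds.

The geodesic flow of $\R^2$ descends to $TX=T\R^2/G$. Its trajectories are quasigeodesics, because the function in \eqref{eq:concave} is a minimum of affine functions, one for each lift of $y$. Let $\gamma_i,\gamma$ be as in the definition of continuity, and lift the $\gamma_i$ to lines with bounded initial data. Every subsequence has a further subsequence converging to a line. The projection of this line has the initial vector of $\gamma$, so it equals $\gamma$. Hence $\gamma_i\to\gamma$ locally uniformly, and (1) holds.
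\end{proof}

\end{document}
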